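\documentclass{amsart}
\usepackage{amssymb,esint,bm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\arr[1]{\dot{\bm{#1}}}
\newcommand\M{\dot{\mathbf{M}}_m^\Omega}
\newcommand\LL{\mathcal{L}}
\newcommand\FF{\mathcal{F}}
\newcommand\WW{\mathcal{W}}
\newcommand\1{\mathbf{1}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Div{div}

\begin{document}

\title[Neumann traces for $p\leq 1$]{Neumann trace and extension theorems for $p\leq 1$ in Lipschitz domains and in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barton conjectured that, in every Lipschitz domain with connected boundary, a divergence free array of order $m$ in a weighted averaged Lebesgue space with exponent $p\leq1$ has Neumann boundary values in a Besov space. We prove this conjecture, and show that it remains true at the critical exponent and fails below it. We then identify the space of Neumann traces in an arbitrary open set. Finally, we give two geometric conditions that together are necessary and sufficient for the trace and extension theorems to hold for every~$m$.
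\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be open, and let $\arr G=(G_\alpha)_{|\alpha|=m}$ be an array of functions integrable on bounded subsets of~$\Omega$. Consider the distribution
\[
\Lambda_{\arr G}(\varphi)=\int_\Omega\nabla^m\varphi\cdot\arr G=\sum_{|\alpha|=m}\int_\Omega\partial^\alpha\varphi\,G_\alpha,\qquad\varphi\in C_0^\infty(\R^d).
\]
We write $\Div_m\arr G=0$ if $\Lambda_{\arr G}$ vanishes on $C_0^\infty(\Omega)$. In this case the Neumann boundary values $\M\arr G$ are the class of arrays $\arr g=(g_\gamma)_{|\gamma|=m-1}$ of distributions on $\partial\Omega$ such that
\[
\Lambda_{\arr G}(\varphi)=\langle\nabla^{m-1}\varphi,\arr g\rangle=\sum_{|\gamma|=m-1}\langle\partial^\gamma\varphi,g_\gamma\rangle\quad\text{for all }\varphi\in C_0^\infty(\R^d).
\]
Our aim is to describe these boundary values as $\arr G$ ranges over the weighted averaged Lebesgue space $L^{p,\theta,q}_{av}(\Omega)$. With $\varrho(x)=\dist(x,\R^d\setminus\Omega)$, its quasi-norm is
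\begin{equation}\label{eqn:norm}
\|\arr G\|_{L^{p,\theta,q}_{av}(\Omega)}=\biggl(\int_\Omega\biggl(\fint_{B(x,\varrho(x)/2)}|\arr G|^q\biggr)^{p/q}\varrho(x)^{p-1-p\theta}\,dx\biggr)^{1/p}.
\end{equation}

This question determines the natural data for the Neumann problem. If $u$ solves an equation $\Div_m(\bm A\nabla^mu)=0$ with bounded coefficients, then its Neumann data is $\M(\bm A\nabla^mu)$. A trace theorem tells us where that data must lie if $\nabla^mu\in L^{p,\theta,q}_{av}(\Omega)$. An extension theorem reduces the problem with such data to a Poisson problem with zero data. See \cite{BarM16,Bar16b}.

Suppose that $\Omega$ is a Lipschitz domain with connected boundary, $0<\theta<1$ and $p>(d-1)/(d-1+\theta)$. Barton \cite[Theorem~1.10]{Bar16a} proved an extension theorem for data in the Besov space $\dot B^{p,p}_{\theta-1}(\partial\Omega)$. She proved the matching trace theorem in three cases: when $p>1$, when $\Omega$ is a half-space, and when $m=1$ and $\Omega$ lies above a Lipschitz graph. In \cite[Section~7]{Bar16a} she conjectured that these restrictions are unnecessary. Our first main result proves the conjecture and finds the exact lower limit for~$p$.

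\begin{thm}\label{thm:lipschitz}
Let $\Omega\subset\R^d$ be a Lipschitz domain with connected boundary. Let $m\geq1$, $0<\theta<1$, $1\leq q\leq\infty$ and $(d-1)/(d-1+\theta)\leq p\leq1$.

If $\arr G\in L^{p,\theta,q}_{av}(\Omega)$ and $\Div_m\arr G=0$, then there is an array $\arr g\in\M\arr G$, depending linearly on~$\arr G$, with
\[
\|\arr g\|_{\dot B^{p,p}_{\theta-1}(\partial\Omega)}\leq C\|\arr G\|_{L^{p,\theta,q}_{av}(\Omega)}.
\]
Conversely, every array $\arr g$ in $\dot B^{p,p}_{\theta-1}(\partial\Omega)$ lies in $\M\arr G$ for some $\arr G$ with $\Div_m\arr G=0$ and $\|\arr G\|_{L^{p,\theta,q}_{av}(\Omega)}\leq C\|\arr g\|_{\dot B^{p,p}_{\theta-1}(\partial\Omega)}$. Here $C$ depends only on $d$, $m$, $p$, $\theta$ and the Lipschitz character of~$\Omega$.

If instead $0<p<(d-1)/(d-1+\theta)$, then there are integrable arrays $\arr G_k$, bounded in $L^{p,\theta,q}_{av}(\Omega)$ and with $\Div_m\arr G_k=0$, and a function $\varphi\in C_0^\infty(\R^d)$, such that $|\Lambda_{\arr G_k}(\varphi)|\to\infty$.
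\end{thm}

As in \cite{Bar16a}, the Besov space is defined by atoms. We keep that definition at the endpoint $p=(d-1)/(d-1+\theta)$, which \cite{Bar16a} excludes.

The argument makes little use of the Lipschitz structure, and we now drop every assumption on~$\Omega$. It is convenient to change parameters. For $s>0$, let $\LL^{p,q}_s(\Omega)$ be defined by formula~\eqref{eqn:norm} with the weight $\varrho^{p(d-1+s)-d}$ in place of $\varrho^{p-1-p\theta}$. Then
\begin{equation}\label{eqn:s}
L^{p,\theta,q}_{av}(\Omega)=\LL^{p,q}_s(\Omega)\quad\text{for}\quad s=1-\theta+(d-1)(1/p-1),
\end{equation}
and $p\geq(d-1)/(d-1+\theta)$ if and only if $s\leq1$.

Let $T_z\varphi$ be the Taylor polynomial of $\varphi$ of degree $m-1$ at~$z$. For $|\zeta|\leq m-1$, put
\[
R^\zeta_{y,z}(\varphi)=\partial^\zeta\varphi(y)-\partial^\zeta(T_z\varphi)(y),\qquad s_\zeta=m-1-|\zeta|+s.
\]
If $\tau>0$ and $\omega:[0,L]\to\R^d$ is parametrized by arc length, put
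\[
I_\tau(\omega)=\int_0^L\varrho(\omega(t))^{\tau-1}\,dt,
\]
where the integrand is taken to be $+\infty$ if $\omega(t)\notin\Omega$. For $y,z\in\partial\Omega$, let $D_\tau(y,z)$ be the infimum of $I_\tau(\omega)^{1/\tau}$ over all rectifiable curves from $z$ to~$y$. Our second main result identifies the Neumann traces in every open set.

\begin{thm}\label{thm:general}
Let $\Omega$ be any nonempty open proper subset of $\R^d$. Let $m\geq1$, $0<p\leq1$, $0<s\leq1$ and $1\leq q\leq\infty$. A distribution $\Lambda$ equals $\Lambda_{\arr G}$ for some $\arr G\in\LL^{p,q}_s(\Omega)$ with $\Div_m\arr G=0$ if and only if
\begin{equation}\label{eqn:series}
\Lambda=\sum_j\lambda_j\,D_{ps}(y_j,z_j)^{-s_{\zeta_j}}R^{\zeta_j}_{y_j,z_j},\qquad\sum_j|\lambda_j|^p<\infty,
\end{equation}
for some multiindices $|\zeta_j|\leq m-1$ and some $y_j,z_j\in\partial\Omega$ with $0<D_{ps}(y_j,z_j)<\infty$. The infimum of $\|\arr G\|_{\LL^{p,q}_s(\Omega)}$ is comparable to the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$, with constants depending only on $d$, $m$, $p$ and~$s$.
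\end{thm}

It remains to decide when this space is a Besov space. On an arbitrary boundary, the role of the Besov space is played by the space $\FF^p_s(\partial\Omega)$ of $\ell^p$ sums of the dipoles $(\delta_y-\delta_z)/|y-z|^s$. The two spaces coincide if $\partial\Omega$ is Ahlfors regular (Lemma~\ref{lem:besov}). We consider two properties, each with a constant $C$ independent of $\arr G$ and~$\arr g$.
\begin{itemize}
\item[$(\mathrm T_m)$] If $\arr G\in\LL^{p,q}_s(\Omega)$ and $\Div_m\arr G=0$, then some $\arr g\in\M\arr G$ satisfies $\|\arr g\|_{\FF^p_s(\partial\Omega)}\leq C\|\arr G\|_{\LL^{p,q}_s(\Omega)}$.
\item[$(\mathrm E_m)$] Every array $\arr g$ in $\FF^p_s(\partial\Omega)$ lies in $\M\arr G$ for some $\arr G$ with $\Div_m\arr G=0$ and $\|\arr G\|_{\LL^{p,q}_s(\Omega)}\leq C\|\arr g\|_{\FF^p_s(\partial\Omega)}$.
\end{itemize}
We say that $\Omega$ is \emph{$\tau$-subhyperbolic at the boundary} if there is a $K$ such that $D_\tau(y,z)\leq K|y-z|$ for all $y,z\in\partial\Omega$. We say that $\partial\Omega$ is \emph{$\kappa$-chainable} if there is an $N$ such that, for all $y,z\in\partial\Omega$, there are points $z=x_0,x_1,\dots,x_N=y$ of $\partial\Omega$, not necessarily distinct, with
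\begin{equation}\label{eqn:chain}
\sum_{i=1}^N|x_i-x_{i-1}|^\kappa\leq\frac12|y-z|^\kappa.
\end{equation}
Our third main result is the following characterization.

\begin{thm}\label{thm:geometry}
Let $\Omega$, $p$, $s$ and $q$ be as in Theorem~\ref{thm:general}, with $ps<1$.
\begin{enumerate}
\item[(a)] Property $(\mathrm T_1)$ always holds. If $\partial\Omega$ is $p(1+s)$-chainable, then $(\mathrm T_m)$ holds for every~$m$. In both cases $\arr g$ may be chosen to depend linearly on~$\arr G$.
\item[(b)] If $\Omega$ is $ps$-subhyperbolic at the boundary, then $(\mathrm E_m)$ holds for every~$m$. Conversely, $(\mathrm E_1)$ implies that $\Omega$ is $ps$-subhyperbolic at the boundary.
\item[(c)] If $\Omega$ is $ps$-subhyperbolic at the boundary and $(\mathrm T_m)$ holds for some $m\geq2$, then $\partial\Omega$ is $p(m-1+s)$-chainable.
\end{enumerate}
Consequently, the following are equivalent:
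\begin{enumerate}
\item[(i)] $(\mathrm T_m)$ and $(\mathrm E_m)$ hold for every $m\geq1$;
\item[(ii)] $(\mathrm E_1)$ and $(\mathrm T_2)$ hold;
\item[(iii)] $\Omega$ is $ps$-subhyperbolic at the boundary and $\partial\Omega$ is $p(1+s)$-chainable.
\end{enumerate}
\end{thm}

The condition $ps<1$ excludes only the pair $p=s=1$, which does not arise from any $\theta>0$. For a single fixed $m\geq3$ the exponents in (a) and (c) differ, and we do not know the exact condition for $(\mathrm T_m)$ in general; but see Remark~\ref{rmk:gap}. We do not treat $p>1$, where the methods of \cite{Bar16a} rest on duality.

We turn to earlier work. For $p\leq1$, Neumann traces of functions in Besov spaces on Lipschitz domains were studied by Mayboroda and Mitrea \cite{MayM04}. Barton and Mayboroda \cite{BarM16} introduced the weighted averaged spaces and treated the case $m=1$ in the half-space. The closest predecessor of this paper is \cite{Bar16a}, where the half-space trace theorem is proven by means of wavelets. Dirichlet data of higher order was studied in \cite{MazMS10,Bar16a}. More recently, Barton, Mayboroda and Pacati \cite{BarMP26} proved a Dirichlet extension theorem for $m=1$ on Ahlfors regular boundaries, including exponents $p<1$.

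In a different direction, Irving \cite{Irv25} showed that normal traces of divergence-measure fields lie in the Arens--Eells space of the boundary, and fill that space under a local quasiconvexity assumption. This is the counterpart of our results for $m=1$ and $p=s=1$. The space $\FF^p_s$ is a version of the Lipschitz free $p$-spaces studied in \cite{AlbACD20}. The distance $D_\tau^\tau$ goes back to the work of Gehring and Martio \cite{GehM85} on H\"older extension domains; see also \cite{Shv10}.

Our proofs use two classical ideas. The first is Whitney's extension operator \cite{Whi34,Ste70}. Testing $\arr G$ against an extension is also the basis of the duality argument in \cite{Bar16a}. For $p\leq1$ we keep the contributions of the Whitney cubes separate, and recognize each as a combination of Taylor remainders. The second is the repeated subdivision used to construct Young's integral \cite{You36}, by which we express a remainder in terms of derivatives of order $m-1$ alone. The obstruction to doing so on a fractal set is the one behind Whitney's function that is not constant on an arc of critical points \cite{Whi35}; see also \cite{Nor89}.

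The paper is organized as follows. Section~\ref{sec:dfn} contains definitions, and Section~\ref{sec:spaces} contains basic facts about the function spaces. We prove the extension theorems in Section~\ref{sec:ext} and the trace theorems in Section~\ref{sec:trace}. In Section~\ref{sec:nec} we show that the geometric conditions are necessary. In Section~\ref{sec:lip} we deduce Theorem~\ref{thm:lipschitz} and give further examples.

\section{Definitions}\label{sec:dfn}

Throughout, $\Omega$ is a nonempty open proper subset of~$\R^d$. Unless we say otherwise, $0<p\leq1$, $0<s\leq1$ and $1\leq q\leq\infty$. The letter $C$ denotes a constant that may depend on $d$, $m$, $p$, $s$ and the constants in the hypotheses in force, but not on~$q$. A constant $C_\varphi$ may also depend on the test function $\varphi$ and on a fixed base point. We write $\ell(Q)$ for the side-length of a cube, $\delta_y$ for the Dirac mass at~$y$, and $e_i$ for the $i$th unit multiindex. Inequalities between multiindices are understood componentwise.

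\begin{dfn}[{\cite[Definition~2.2]{Bar16a}}]\label{dfn:lipschitz}
A domain $\Omega$ is a \emph{Lipschitz domain} if one of the following holds.
\begin{itemize}
\item In some coordinate system, $\Omega$ is the region above the graph of a function with Lipschitz constant at most~$M$.
\item The boundary is covered by $n_0$ balls $B(x_j,r_j)$, with $x_j\in\partial\Omega$ and $r_\Omega/c_0<r_j<c_0r_\Omega$ for some $r_\Omega>0$. For each~$j$, $\Omega$ agrees with such a region in a coordinate cylinder centered at $x_j$ of radius $2r_j$ and height $(8+8M)r_j$.
\end{itemize}
The \emph{Lipschitz character} consists of $M$ and, in the second case, $n_0$ and~$c_0$.
\end{dfn}

A closed set $\Gamma\subset\R^d$ with more than one point is \emph{$n$-Ahlfors regular}, $0<n<d$, if $\sigma(\Delta(x,r))\approx r^n$ for all $x\in\Gamma$ and $0<r\leq\diam\Gamma$. Here $\sigma$ is $n$-dimensional Hausdorff measure on $\Gamma$ and $\Delta(x,r)=B(x,r)\cap\Gamma$. A connected Lipschitz boundary is $(d-1)$-Ahlfors regular, with constants controlled by the Lipschitz character.

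\subsection{Function spaces in domains}

The space $\LL^{p,q}_s(\Omega)$ consists of the arrays $\arr G\in L^1_{loc}(\Omega)$ for which
\[
\|\arr G\|_{\LL^{p,q}_s(\Omega)}^p=\int_\Omega\biggl(\fint_{B(x,\varrho(x)/2)}|\arr G|^q\biggr)^{p/q}\varrho(x)^{p(d-1+s)-d}\,dx
\]
is finite, with an essential supremum if $q=\infty$. This quantity is countably subadditive in $\arr G$ and nondecreasing in~$q$.

\subsection{Function spaces on the boundary}

We regard distributions on a closed set $\Gamma$ as distributions on $\R^d$ supported in~$\Gamma$. A function $a$ on $\Gamma$ is identified with $a\,d\sigma$.

\begin{dfn}
The space $\FF^p_s(\Gamma)$ consists of the distributions
\[
g=\sum_j\lambda_j\frac{\delta_{y_j}-\delta_{z_j}}{|y_j-z_j|^s},\qquad y_j,z_j\in\Gamma,\quad y_j\neq z_j,\quad\sum_j|\lambda_j|^p<\infty.
\]
The quasi-norm $\|g\|_{\FF^p_s(\Gamma)}$ is the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$ over all such representations.
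\end{dfn}

\begin{dfn}\label{dfn:besov}
Let $\Gamma$ be $n$-Ahlfors regular, $0<\theta<1$ and $n/(n+\theta)\leq p\leq1$. An \emph{atom} is a function $a$ supported in some $\Delta(x_0,r)$, $x_0\in\Gamma$, with $|a|\leq r^{\theta-1-n/p}$ and $\int a\,d\sigma=0$. The space $\dot B^{p,p}_{\theta-1}(\Gamma)$ consists of the distributions $\sum_j\lambda_ja_j$, where the $a_j$ are atoms and $\sum_j|\lambda_j|^p<\infty$. Its quasi-norm is the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$.
\end{dfn}

For Lipschitz boundaries and $p>(d-1)/(d-1+\theta)$, this is the definition in \cite[Section~2.2]{Bar16a}. In both spaces the $p$th power of the quasi-norm is countably subadditive. For arrays we put $\|\arr g\|^p=\sum_\gamma\|g_\gamma\|^p$.

Taylor's theorem gives
\begin{equation}\label{eqn:taylor}
|R^\zeta_{y,z}(\varphi)|\leq C\|\nabla^m\varphi\|_{L^\infty}|y-z|^{m-|\zeta|},
\end{equation}
and trivially $|R^\zeta_{y,z}(\varphi)|\leq C_\varphi|y-z|^{m-1-|\zeta|}$ if $|y-z|\geq1$. Thus $|R^\zeta_{y,z}(\varphi)|\leq C_\varphi|y-z|^{s_\zeta}$ for all $y$ and~$z$. In particular, the series defining $\FF^p_s(\Gamma)$ converge as distributions. Expanding the polynomial $T_y\varphi-T_z\varphi$ about $y$ gives the identity
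\begin{equation}\label{eqn:jets}
T_y\varphi(x)-T_z\varphi(x)=\sum_{|\xi|\leq m-1}R^\xi_{y,z}(\varphi)\frac{(x-y)^\xi}{\xi!}.
\end{equation}

If a curve $\omega$ of length $L$ starts on $\partial\Omega$, then $\varrho(\omega(t))\leq t$. Therefore
\begin{equation}\label{eqn:length}
L^\tau\leq I_\tau(\omega)\quad\text{and}\quad|y-z|\leq D_\tau(y,z)\qquad\text{for }0<\tau\leq1.
\end{equation}
It follows that the series~\eqref{eqn:series} also converges.

\section{Properties of function spaces}\label{sec:spaces}

We will need Whitney decompositions adapted to more than one function. Let $w\geq0$ be $1$-Lipschitz on~$\R^d$. Let $\WW(w)$ be the family of maximal closed dyadic cubes $Q$ such that $w\geq10\diam Q$ on~$Q$. These cubes have disjoint interiors, and their union is $\{w>0\}$. Let $x_Q$ be the center of~$Q$, and let $Q^*=\{x:\dist(x,Q)\leq\diam Q\}$. By maximality, $w\leq22\diam Q$ on~$Q$, and so
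\[
9\diam Q\leq w\leq23\diam Q\quad\text{on }Q^*.
\]
Write $Q'\sim Q$ if $Q^*$ meets $(Q')^*$. Each $Q$ has at most $C$ such neighbors, all of side-length comparable to~$\ell(Q)$. As in \cite[Chapter~VI]{Ste70}, there are smooth functions $\psi_Q\geq0$, supported in~$Q^*$, with $\sum_Q\psi_Q=1$ on $\{w>0\}$ and $|\nabla^k\psi_Q|\leq C_k\ell(Q)^{-k}$.

We abbreviate $\WW=\WW(\varrho)$. For $Q\in\WW$ we put
\[
b_Q(\arr G)=\ell(Q)^{s-1}\int_Q|\arr G|.
\]

\begin{lem}\label{lem:whitney}
For every $s>0$,
\begin{equation}\label{eqn:whitney}
\frac1C\sum_{Q\in\WW}b_Q(\arr G)^p\leq\|\arr G\|_{\LL^{p,q}_s(\Omega)}^p\leq C\sum_{Q\in\WW}\bigl(\ell(Q)^{d-1+s}\|\arr G\|_{L^\infty(Q)}\bigr)^p.
\end{equation}
If $s\leq1$, $z\in\partial\Omega$ and $r>0$, then
\begin{equation}\label{eqn:L1}
\int_{B(z,r)\cap\Omega}|\arr G|\leq Cr^{1-s}\|\arr G\|_{\LL^{p,q}_s(\Omega)}.
\end{equation}
In particular, $|\arr G(x)|/(1+|x-z|)$ is integrable on $\Omega$ if $\arr G\in\LL^{p,q}_s(\Omega)$.
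\end{lem}

\begin{proof}
Let $x\in Q\in\WW$. Then $\varrho(x)\approx\ell(Q)$ and $Q\subset B(x,\varrho(x)/2)$, which gives the first inequality in~\eqref{eqn:whitney}. The same ball is covered by cubes of $\WW$ that have side-length comparable to $\ell(Q)$ and lie within distance $C\ell(Q)$ of~$Q$. Each cube arises in this way from at most $C$ cubes~$Q$, which gives the second inequality.

A cube that meets $B(z,r)$ has $\ell(Q)\leq r$. Hence the integral in~\eqref{eqn:L1} is at most $r^{1-s}\sum_Qb_Q\leq r^{1-s}(\sum_Qb_Q^p)^{1/p}$. The last assertion follows by summing over dyadic annuli, because $s>0$.
\end{proof}

\begin{lem}\label{lem:besov}
Let $\Gamma$, $n$, $\theta$ and $p$ be as in Definition~\ref{dfn:besov}, and let $s=1-\theta+n(1/p-1)$. Then $0<s\leq1$, $ps<1$, and $\dot B^{p,p}_{\theta-1}(\Gamma)=\FF^p_s(\Gamma)$ with comparable quasi-norms.
\end{lem}

\begin{proof}
The bounds on $s$ are immediate, and the size condition on an atom reads $|a|\leq r^{-n-s}$. It suffices to show that dipoles are uniformly bounded in $\dot B^{p,p}_{\theta-1}(\Gamma)$ and that atoms are uniformly bounded in $\FF^p_s(\Gamma)$.

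Let $y,z\in\Gamma$ and $r=|y-z|>0$. Let $f_{x,k}=\1_{\Delta(x,2^{-k}r)}/\sigma(\Delta(x,2^{-k}r))$. As distributions,
\[
\delta_y-\delta_z=(f_{y,0}-f_{z,0})+\sum_{k=0}^\infty(f_{y,k+1}-f_{y,k})-\sum_{k=0}^\infty(f_{z,k+1}-f_{z,k}).
\]
The first term is $Cr^s$ times an atom, and the $k$th term of each sum is $C(2^{-k}r)^s$ times an atom. Thus $\|\delta_y-\delta_z\|_{\dot B^{p,p}_{\theta-1}(\Gamma)}\leq Cr^s$.

Now let $a$ be an atom supported in $\Delta=\Delta(x_0,r)$. Decreasing $r$ if necessary, we may assume $r\leq2\diam\Gamma$. Let $X_0=\{x_0\}$, and for $k\geq1$ let $X_k$ be a maximal $2^{-k}r$-separated subset of~$\Delta$. Then $X_k$ has at most $C2^{kn}$ points. Choose Borel maps $\pi_k:\Delta\to X_k$ with $|\pi_k(x)-x|\leq2^{-k}r$. Since $\int a\,d\sigma=0$,
\[
\int\varphi\,a\,d\sigma=\sum_{k=0}^\infty\int(\varphi\circ\pi_{k+1}-\varphi\circ\pi_k)\,a\,d\sigma=\sum_{k=0}^\infty\sum_{x\in X_k}\sum_{x'\in X_{k+1}}c^k_{x,x'}\bigl(\varphi(x')-\varphi(x)\bigr),
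\]
where $c^k_{x,x'}$ is the integral of $a$ over $\{\pi_k=x,\ \pi_{k+1}=x'\}$. We have $|c^k_{x,x'}|\leq C2^{-kn}r^{-s}$. This coefficient vanishes unless $|x-x'|\leq2^{1-k}r$, and so for each $k$ at most $C2^{kn}$ coefficients are nonzero. Therefore
\[
\|a\|_{\FF^p_s(\Gamma)}^p\leq C\sum_{k=0}^\infty2^{kn}\,2^{-knp}\,2^{-kps}=C\sum_{k=0}^\infty2^{-kp(1-\theta)}\leq C.\qedhere
\]
\end{proof}

\section{Extensions: Neumann boundary data}\label{sec:ext}

In this section we prove one half of Theorem~\ref{thm:general}.

\begin{thm}\label{thm:ext}
If $\Lambda$ is given by formula~\eqref{eqn:series}, then $\Lambda=\Lambda_{\arr G}$ for some $\arr G$ with $\Div_m\arr G=0$ and $\|\arr G\|_{\LL^{p,\infty}_s(\Omega)}^p\leq C\sum_j|\lambda_j|^p$.
\end{thm}

We first extend a single remainder, by integrating along a thickened curve.

\begin{lem}\label{lem:curve}
Let $s>0$ be arbitrary and let $|\zeta|\leq m-1$. Let $\omega$ be a curve of length $L$ from $z\in\partial\Omega$ to $y\in\partial\Omega$ with $I_{ps}(\omega)<\infty$. Then there is an array $\arr G\in L^1(\Omega)$ with $\Lambda_{\arr G}=R^\zeta_{y,z}$ and
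\[
\|\arr G\|_{\LL^{p,\infty}_s(\Omega)}\leq CL^{m-1-|\zeta|}I_{ps}(\omega)^{1/p}.
\]
\end{lem}

\begin{proof}
For $\varphi\in C_0^\infty(\R^d)$, let
\[
F(x)=\partial^\zeta(T_x\varphi)(y)=\sum_{\xi\geq\zeta,\ |\xi|\leq m-1}\partial^\xi\varphi(x)\frac{(y-x)^{\xi-\zeta}}{(\xi-\zeta)!}.
\]
Then $R^\zeta_{y,z}(\varphi)=F(y)-F(z)$. When we differentiate in~$x$, the terms of lower order cancel, leaving
\[
\partial_iF(x)=\sum_{\xi\geq\zeta,\ |\xi|=m-1}\partial^{\xi+e_i}\varphi(x)\frac{(y-x)^{\xi-\zeta}}{(\xi-\zeta)!}.
\]

Let $\rho(t)=\varrho(\omega(t))/100$, which is positive for almost every~$t$. For $v\in B(0,1)$, let $\omega_v(t)=\omega(t)+\rho(t)v$. This is a $2$-Lipschitz path from $z$ to $y$ that stays within $2L$ of~$y$. Integrating $\nabla F$ along it gives
\[
R^\zeta_{y,z}(\varphi)=\int_0^L\nabla^m\varphi(\omega_v(t))\cdot\arr A(t,v)\,dt,
\]
where $\arr A$ is measurable, is independent of~$\varphi$, and satisfies $|\arr A|\leq CL^{m-1-|\zeta|}$. We average over $v\in B(0,1)$ and substitute $x=\omega_v(t)$. This yields $R^\zeta_{y,z}=\Lambda_{\arr G}$, where
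\[
\arr G(x)=\int_0^L\frac{\1_{B_t}(x)}{|B_t|}\,\arr A\Bigl(t,\frac{x-\omega(t)}{\rho(t)}\Bigr)\,dt,\qquad B_t=B(\omega(t),\rho(t))\subset\Omega.
\]
By Fubini's theorem, $\arr G$ is integrable.

For $Q\in\WW$, let $L_Q$ be the measure of $\{t:\omega(t)\in Q^*\}$. If $B_t$ meets~$Q$, then $\dist(\omega(t),Q)\leq\frac14\diam Q$ and $|B_t|\approx\ell(Q)^d$. Thus
\[
\|\arr G\|_{L^\infty(Q)}\leq CL^{m-1-|\zeta|}\ell(Q)^{-d}L_Q.
\]
Moreover, if some $B_t$ meets~$Q$, then $L_Q\geq\ell(Q)/2$, because $\omega$ starts outside~$Q^*$. For such cubes $(L_Q/\ell(Q))^p\leq CL_Q/\ell(Q)$, and $\arr G=0$ on all other cubes. By the bound~\eqref{eqn:whitney} and the bounded overlap of the sets~$Q^*$,
\[
\|\arr G\|_{\LL^{p,\infty}_s(\Omega)}^p\leq CL^{p(m-1-|\zeta|)}\sum_{Q\in\WW}\ell(Q)^{ps-1}L_Q\leq CL^{p(m-1-|\zeta|)}I_{ps}(\omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $D_j=D_{ps}(y_j,z_j)$. Choose a curve $\omega_j$ from $z_j$ to $y_j$ with $I_{ps}(\omega_j)\leq(2D_j)^{ps}$. By~\eqref{eqn:length}, its length is at most~$2D_j$. Lemma~\ref{lem:curve} provides an array $\arr G_j$ with $\Lambda_{\arr G_j}=R^{\zeta_j}_{y_j,z_j}$ and $\|\arr G_j\|_{\LL^{p,\infty}_s(\Omega)}\leq CD_j^{s_{\zeta_j}}$.

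Let $\arr G=\sum_j\lambda_jD_j^{-s_{\zeta_j}}\arr G_j$. This array satisfies the required estimate. By~\eqref{eqn:L1} the series converges in $L^1$ on bounded subsets of~$\Omega$, and so $\Lambda_{\arr G}=\Lambda$. Since $\Lambda$ vanishes on $C_0^\infty(\Omega)$, we have $\Div_m\arr G=0$.
\end{proof}

\begin{cor}\label{cor:ext}
If $\Omega$ is $ps$-subhyperbolic at the boundary, then $(\mathrm E_m)$ holds for every~$m$.
\end{cor}

\begin{proof}
If $|\gamma|=m-1$, then $R^\gamma_{y,z}(\varphi)=\partial^\gamma\varphi(y)-\partial^\gamma\varphi(z)$ and $s_\gamma=s$. Since $D_{ps}(y,z)\leq K|y-z|$, a decomposition of $\arr g$ into dipoles expresses $\varphi\mapsto\langle\nabla^{m-1}\varphi,\arr g\rangle$ in the form~\eqref{eqn:series}, with coefficients larger by a factor of at most~$K^s$. Apply Theorem~\ref{thm:ext}.
\end{proof}

\section{Traces: Neumann boundary data}\label{sec:trace}

In this section we finish the proof of Theorem~\ref{thm:general} and prove part~(a) of Theorem~\ref{thm:geometry}.

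\subsection{The case of an arbitrary open set}

For each $Q\in\WW$, fix a point $z_Q\in\partial\Omega$ with $|x_Q-z_Q|=\varrho(x_Q)$.

\begin{thm}\label{thm:trace}
If $\arr G\in\LL^{p,1}_s(\Omega)$ and $\Div_m\arr G=0$, then
\begin{equation}\label{eqn:decomp}
\Lambda_{\arr G}=\sum_{Q\in\WW}\sum_{Q'\sim Q}\sum_{|\zeta|\leq m-1}c_{Q,Q',\zeta}(\arr G)\,R^\zeta_{z_{Q'},z_Q},
\end{equation}
where the coefficients are linear in $\arr G$ and satisfy
\begin{equation}\label{eqn:coeff}
|c_{Q,Q',\zeta}(\arr G)|\leq C\ell(Q)^{-s_\zeta}b_Q(\arr G).
\end{equation}
Furthermore, $D_{ps}(z_{Q'},z_Q)\leq C\ell(Q)$ whenever $Q'\sim Q$.
\end{thm}

The terms with $z_{Q'}=z_Q$ vanish. By~\eqref{eqn:whitney}, the remaining terms form a series~\eqref{eqn:series} with $\sum_j|\lambda_j|^p\leq C\|\arr G\|_{\LL^{p,1}_s(\Omega)}^p$. Thus Theorems~\ref{thm:ext} and~\ref{thm:trace} together prove Theorem~\ref{thm:general}.

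\begin{proof}
Let $\varphi\in C_0^\infty(\R^d)$. In~$\Omega$, define
\[
E\varphi=\sum_{Q\in\WW}\psi_Q\,T_{z_Q}\varphi,\qquad u=\varphi-E\varphi=\sum_{Q\in\WW}\psi_Q\,(\varphi-T_{z_Q}\varphi).
\]

\textbf{Step 1.} Fix $z_0\in\partial\Omega$. We claim that
\begin{equation}\label{eqn:u}
|\nabla^ku(x)|\leq C_\varphi\frac{\varrho(x)^{m-k}}{1+|x-z_0|}\quad\text{for }x\in\Omega\text{ and }0\leq k\leq m.
\end{equation}
If $x\in Q^*$, then $|x-z_Q|\leq C\ell(Q)$ and $\ell(Q)\approx\varrho(x)$. Taylor's theorem and the bounds on $\psi_Q$ give $|\nabla^ku(x)|\leq C_\varphi\varrho(x)^{m-k}$. This proves~\eqref{eqn:u} on bounded sets.

Choose $r_0\geq1$ such that $\varphi$ is supported in $B(z_0,r_0)$, and let $|x-z_0|\geq2r_0$. A cube $Q$ contributes to $u$ near $x$ only if $x\in Q^*$ and $z_Q\in B(z_0,r_0)$. In that case $|x-z_0|\leq2|x-z_Q|\leq C\ell(Q)$, and so $\ell(Q)\approx\varrho(x)\approx|x-z_0|$. The polynomial $T_{z_Q}\varphi$ has degree at most $m-1$, and its coefficients in powers of $x-z_Q$ are bounded by~$C_\varphi$. So the contribution of $Q$ to $|\nabla^ku(x)|$ is at most $C_\varphi\varrho(x)^{m-1-k}$. This proves the claim.

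\textbf{Step 2.} Let $\WW_j$ be an increasing sequence of finite families with union~$\WW$, and let $\eta_j=\sum_{Q\in\WW_j}\psi_Q$. Then $\eta_j\in C_0^\infty(\Omega)$ and $|\nabla^k\eta_j|\leq C\varrho^{-k}$ for $0\leq k\leq m$. On any compact subset of~$\Omega$, $\eta_j=1$ for large~$j$. By~\eqref{eqn:u},
\[
|\nabla^m(\eta_ju)(x)|\leq C_\varphi/(1+|x-z_0|).
\]
Because $\Div_m\arr G=0$, we have $\int_\Omega\nabla^m(\eta_ju)\cdot\arr G=0$. By Lemma~\ref{lem:whitney} and dominated convergence, $\int_\Omega\nabla^mu\cdot\arr G=0$. Therefore
\[
\Lambda_{\arr G}(\varphi)=\sum_{Q\in\WW}\int_Q\nabla^mE\varphi\cdot\arr G.
\]

\textbf{Step 3.} On $Q$ we have
\[
E\varphi=T_{z_Q}\varphi+\sum_{Q'\sim Q}\psi_{Q'}\,(T_{z_{Q'}}\varphi-T_{z_Q}\varphi),
\]
and $\nabla^mT_{z_Q}\varphi=0$. By the identity~\eqref{eqn:jets}, formula~\eqref{eqn:decomp} holds with
\[
c_{Q,Q',\zeta}(\arr G)=\frac1{\zeta!}\int_Q\nabla^m\bigl(\psi_{Q'}(x)(x-z_{Q'})^\zeta\bigr)\cdot\arr G(x)\,dx.
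\]
The modulus of this number is at most $C\ell(Q)^{|\zeta|-m}\int_Q|\arr G|$, which is the bound~\eqref{eqn:coeff}.

\textbf{Step 4.} Let $x^*\in Q^*\cap(Q')^*$, and let $\omega$ be the polygonal path through $z_Q$, $x_Q$, $x^*$, $x_{Q'}$ and~$z_{Q'}$. On the first segment $\varrho(x)=|x-z_Q|$, because $z_Q$ is a nearest boundary point to~$x_Q$. This segment contributes $\varrho(x_Q)^{ps}/(ps)$ to $I_{ps}(\omega)$, and the last segment is similar. The two middle segments lie in $Q^*\cup(Q')^*$, where $\varrho\approx\ell(Q)$. Hence $I_{ps}(\omega)\leq C\ell(Q)^{ps}$.
\end{proof}

\subsection{The case of a chainable boundary}

To obtain an element of $\M\arr G$ from formula~\eqref{eqn:decomp}, we must eliminate the derivatives of $\varphi$ of order less than $m-1$.

\begin{lem}\label{lem:sew}
Suppose that $m=1$, or that $\partial\Omega$ is $\kappa$-chainable with $\kappa=p(1+s)$. For all $y,z\in\partial\Omega$ and $|\zeta|\leq m-1$, there is an array $\arr g^\zeta_{y,z}$ such that
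\[
R^\zeta_{y,z}(\varphi)=\langle\nabla^{m-1}\varphi,\arr g^\zeta_{y,z}\rangle\text{ for all }\varphi\in C_0^\infty(\R^d),\qquad\|\arr g^\zeta_{y,z}\|_{\FF^p_s(\partial\Omega)}\leq C|y-z|^{s_\zeta}.
\]
\end{lem}

\begin{proof}
We use downward induction on~$|\zeta|$. If $|\zeta|=m-1$, take the array whose entry of index $\zeta$ is $\delta_y-\delta_z$ and whose other entries vanish. This settles the case $m=1$.

Let $|\zeta|\leq m-2$, and assume the lemma for multiindices of greater length. For each pair $y,z$, fix a chain as in~\eqref{eqn:chain}. Then $|x_i-x_{i-1}|\leq|y-z|$ and $|y-x_i|\leq N|y-z|$. Write $T_y\varphi-T_z\varphi=\sum_i(T_{x_i}\varphi-T_{x_{i-1}}\varphi)$, expand each term by~\eqref{eqn:jets}, apply~$\partial^\zeta$, and evaluate at~$y$. We obtain
\[
R^\zeta_{y,z}=\sum_{i=1}^NR^\zeta_{x_i,x_{i-1}}+\sum_{i=1}^N\sum_{\substack{\xi\geq\zeta\\|\zeta|<|\xi|\leq m-1}}\frac{(y-x_i)^{\xi-\zeta}}{(\xi-\zeta)!}R^\xi_{x_i,x_{i-1}}.
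\]
The induction hypothesis applies to the double sum, and $s_\xi+|\xi|-|\zeta|=s_\zeta$. So there is an array $\arr h_{y,z}$ with
\begin{equation}\label{eqn:onestep}
\begin{gathered}
R^\zeta_{y,z}(\varphi)=\sum_{i=1}^NR^\zeta_{x_i,x_{i-1}}(\varphi)+\langle\nabla^{m-1}\varphi,\arr h_{y,z}\rangle,\\
\|\arr h_{y,z}\|_{\FF^p_s(\partial\Omega)}\leq C|y-z|^{s_\zeta}.
\end{gathered}
\end{equation}

Let $\mathcal P_0$ consist of the pair $(y,z)$. Obtain the list $\mathcal P_{j+1}$ from $\mathcal P_j$ by replacing each pair by the $N$ links of its chain. Every pair in these lists has distance at most $|y-z|$. Hence~\eqref{eqn:chain} gives
\begin{equation}\label{eqn:decay}
\sum_{(y',z')\in\mathcal P_j}|y'-z'|^a\leq2^{-j}|y-z|^a\quad\text{for all }a\geq\kappa.
\end{equation}
Iterating~\eqref{eqn:onestep}, we have
\[
R^\zeta_{y,z}(\varphi)=\sum_{(y',z')\in\mathcal P_J}R^\zeta_{y',z'}(\varphi)+\sum_{j=0}^{J-1}\sum_{(y',z')\in\mathcal P_j}\langle\nabla^{m-1}\varphi,\arr h_{y',z'}\rangle.
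\]
Since $m-|\zeta|\geq2\geq\kappa$, the first sum tends to zero as $J\to\infty$, by \eqref{eqn:taylor} and~\eqref{eqn:decay}. Since $ps_\zeta\geq p(1+s)=\kappa$, the bound~\eqref{eqn:decay} also gives
\[
\sum_{j=0}^\infty\sum_{(y',z')\in\mathcal P_j}\|\arr h_{y',z'}\|_{\FF^p_s(\partial\Omega)}^p\leq C|y-z|^{ps_\zeta}.
\]
We may therefore take $\arr g^\zeta_{y,z}=\sum_j\sum_{(y',z')\in\mathcal P_j}\arr h_{y',z'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(a)]
Fix the arrays of Lemma~\ref{lem:sew} once and for all, and let
\[
\arr g=\sum_{Q\in\WW}\sum_{Q'\sim Q}\sum_{|\zeta|\leq m-1}c_{Q,Q',\zeta}(\arr G)\,\arr g^\zeta_{z_{Q'},z_Q}.
\]
Because $|z_{Q'}-z_Q|\leq C\ell(Q)$, the bounds \eqref{eqn:coeff} and~\eqref{eqn:whitney} give
\[
\|\arr g\|_{\FF^p_s(\partial\Omega)}^p\leq C\sum_{Q\in\WW}b_Q(\arr G)^p\leq C\|\arr G\|_{\LL^{p,q}_s(\Omega)}^p.
\]
The array $\arr g$ is linear in~$\arr G$, and it lies in $\M\arr G$ by formula~\eqref{eqn:decomp}.
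\end{proof}

\section{Necessity of the geometric conditions}\label{sec:nec}

In this section we complete the proof of Theorem~\ref{thm:geometry}. Both arguments test a representation formula against smoothed characteristic functions of balls for a suitable distance. The assumption $p\leq1$ then allows us to add up the resulting inequalities over all radii. We assume throughout that $\tau=ps<1$.

\subsection{The extension property}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(b)]
The first assertion is Corollary~\ref{cor:ext}. Suppose that $(\mathrm E_1)$ holds, and let $y,z\in\partial\Omega$ with $r=|y-z|>0$. There is a vector field $\vec G$ with
\[
\int_\Omega\nabla\varphi\cdot\vec G=\varphi(y)-\varphi(z)\text{ for all }\varphi\in C_0^\infty(\R^d),\qquad\sum_{Q\in\WW}b_Q(\vec G)^p\leq Cr^\tau.
\]

\textbf{Step 1.} Let $0<\varepsilon\leq r$ and $w_\varepsilon=\max(\varrho,\varepsilon)$. For $x\in\R^d$, let $u(x)$ be the infimum of the arc length integral $\int_\omega w_\varepsilon^{\tau-1}$ over all rectifiable curves $\omega$ in $\R^d$ from $z$ to~$x$. We will show that $u(y)\leq Cr^\tau$.

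If such a curve has length~$L$, then $w_\varepsilon(\omega(t))\leq\varepsilon+t$, and so
\begin{equation}\label{eqn:proper}
\int_\omega w_\varepsilon^{\tau-1}\geq\frac{(\varepsilon+L)^\tau-\varepsilon^\tau}{\tau}.
\end{equation}
Thus the sublevel sets of $u$ are bounded. We now use the cubes of $\WW(w_\varepsilon)$, which cover~$\R^d$, and their partition of unity. For $t>0$ let
\[
\varphi_t=\sum_{Q\in\WW(w_\varepsilon),\ u(x_Q)\leq t}\psi_Q.
\]
The sum is finite, so $\varphi_t\in C_0^\infty(\R^d)$. Also, $|\nabla\varphi_t|\leq C/\ell(Q)$ on each~$Q$.

The oscillation of $u$ on $Q^*$ is at most $C\ell(Q)^\tau$. Hence there is an interval~$J_Q$, centered at $u(x_Q)$ and of length $C\ell(Q)^\tau$, such that $\varphi_t=0$ on $Q$ for $t$ to the left of~$J_Q$ and $\varphi_t=1$ on $Q$ for $t$ to the right of~$J_Q$. The cubes containing $y$ or $z$ have side-length comparable to~$\varepsilon$. So if $C\varepsilon^\tau<t<u(y)-C\varepsilon^\tau$, then $\varphi_t(z)=1$ and $\varphi_t(y)=0$. For these~$t$,
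\[
1=\biggl|\int_\Omega\nabla\varphi_t\cdot\vec G\biggr|^p\leq C\sum_{Q\in\WW(w_\varepsilon)}\1_{J_Q}(t)\biggl(\frac1{\ell(Q)}\int_{Q\cap\Omega}|\vec G|\biggr)^p.
\]
Integrating in $t$ gives
\[
u(y)\leq C\varepsilon^\tau+C\sum_{Q\in\WW(w_\varepsilon)}\biggl(\ell(Q)^{s-1}\int_{Q\cap\Omega}|\vec G|\biggr)^p.
\]
Since $w_\varepsilon\geq\varrho$, each cube of $\WW$ lies in exactly one cube of $\WW(w_\varepsilon)$. As $s\leq1$ and $p\leq1$, the last sum is at most $\sum_{Q\in\WW}b_Q(\vec G)^p$. Thus $u(y)\leq Cr^\tau$.

\textbf{Step 2.} By Step~1 there are curves $\omega_\varepsilon$ from $z$ to $y$ with $\int_{\omega_\varepsilon}w_\varepsilon^{\tau-1}\leq Cr^\tau$. By~\eqref{eqn:proper} their lengths are at most~$Cr$. Parametrize them on $[0,1]$ with constant speed. Along a sequence $\varepsilon\to0$ they converge uniformly to a rectifiable curve $\omega$ from $z$ to~$y$.

Fix $\varepsilon_0>0$. The function $w_{\varepsilon_0}^{\tau-1}$ is continuous, and it is at most $w_\varepsilon^{\tau-1}$ for $\varepsilon\leq\varepsilon_0$. By lower semicontinuity of arc length integrals, $\int_\omega w_{\varepsilon_0}^{\tau-1}\leq Cr^\tau$. As $\varepsilon_0\to0$, the integrand increases to $\varrho^{\tau-1}$ in~$\Omega$. Because $\tau<1$, it increases to $+\infty$ outside~$\Omega$. Hence $I_\tau(\omega)\leq Cr^\tau$, and so $D_\tau(y,z)\leq Cr$.
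\end{proof}

\subsection{The trace property}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(c)]
Let $a=m-1+s$ and $\kappa=pa$. Let $y,z\in\partial\Omega$ with $r=|y-z|>0$. Since $D_{ps}(y,z)\leq Kr$, Theorem~\ref{thm:ext} provides a divergence free array $\arr G$ with $\Lambda_{\arr G}=R^0_{y,z}$ and $\|\arr G\|_{\LL^{p,q}_s(\Omega)}\leq Cr^a$. By $(\mathrm T_m)$, there are numbers $\lambda_j$ and points $y_j,z_j\in\partial\Omega$, with $r_j=|y_j-z_j|>0$, such that $\sum_j|\lambda_j|^p\leq Cr^\kappa$ and
\begin{equation}\label{eqn:rep}
|R^0_{y,z}(\varphi)|\leq\sum_j|\lambda_j|\,r_j^{-s}\,|\nabla^{m-1}\varphi(y_j)-\nabla^{m-1}\varphi(z_j)|
\end{equation}
for all $\varphi\in C_0^\infty(\R^d)$.

\textbf{Step 1.} Let $0<\varepsilon\leq r/2$. For $x\in\partial\Omega$, let $h_\varepsilon(x)\in\{0,1,\dots,\infty\}$ be the least number of steps in a chain of points of $\partial\Omega$ from $z$ to $x$ whose steps have length at most~$\varepsilon$. Then $h_\varepsilon(y)\geq2$.

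For each integer $i\geq0$, the set $A_i=\{h_\varepsilon\leq i\}$ is bounded. Let $\varphi_i$ be the characteristic function of the $\varepsilon/2$-neighborhood of~$A_i$, convolved with a standard mollifier supported in $B(0,\varepsilon/4)$. Then $\varphi_i\in C_0^\infty(\R^d)$ and $|\nabla^k\varphi_i|\leq C\varepsilon^{-k}$ for $k\leq m$. We have $\varphi_i=1$ near each point of~$A_i$. If $h_\varepsilon(x)\geq i+2$, then $\dist(x,A_i)\geq\varepsilon$, and so $\varphi_i=0$ near~$x$. Because $m\geq2$, it follows that $\nabla^{m-1}\varphi_i$ vanishes on $\partial\Omega$ except where $h_\varepsilon=i+1$.

If $0\leq i\leq h_\varepsilon(y)-2$, then $R^0_{y,z}(\varphi_i)=-1$. Let $S_i$ be the set of $j$ such that $h_\varepsilon(y_j)=i+1$ or $h_\varepsilon(z_j)=i+1$. We have
\[
|\nabla^{m-1}\varphi_i(y_j)-\nabla^{m-1}\varphi_i(z_j)|\leq C\varepsilon^{1-m}\min(1,r_j/\varepsilon),
\]
and the left-hand side vanishes if $j\notin S_i$. Thus~\eqref{eqn:rep} gives
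\[
1\leq C\sum_{j\in S_i}t_j(\varepsilon),\qquad\text{where}\quad t_j(\varepsilon)=|\lambda_j|\,\varepsilon^{-a}\min\bigl((\varepsilon/r_j)^s,(r_j/\varepsilon)^{1-s}\bigr).
\]
This inequality remains true with $t_j(\varepsilon)$ replaced by $\min(1,t_j(\varepsilon))$. Each $j$ lies in at most two of the sets~$S_i$. Summing over $i$ and using $h_\varepsilon(y)\leq2(h_\varepsilon(y)-1)$, we obtain
\begin{equation}\label{eqn:count}
h_\varepsilon(y)\leq C\sum_j\min(1,t_j(\varepsilon)).
\end{equation}

\textbf{Step 2.} Let $\varepsilon_k=2^{-k}r$ for $k\geq1$. We claim that
\begin{equation}\label{eqn:scales}
\sum_{k=1}^\infty\varepsilon_k^\kappa\min(1,t_j(\varepsilon_k))\leq C|\lambda_j|^p.
\end{equation}
If $p<1$, use $t_j(\varepsilon)\leq|\lambda_j|\varepsilon^{-a}$ and split the sum where $\varepsilon_k^a=|\lambda_j|$. Each part is a geometric series bounded by $C|\lambda_j|^p$. If $p=1$, then $\kappa=a$ and $s<1$. In this case the sum is at most $|\lambda_j|\sum_k\min((\varepsilon_k/r_j)^s,(r_j/\varepsilon_k)^{1-s})\leq C|\lambda_j|$.

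Combining \eqref{eqn:count} and~\eqref{eqn:scales} with $\sum_j|\lambda_j|^p\leq Cr^\kappa$, we find that
\[
\sum_{k=1}^\infty2^{-k\kappa}h_{\varepsilon_k}(y)\leq C_1,
\]
where $C_1$ is independent of $y$ and~$z$. So there is some $k\leq\lceil2C_1\rceil$ with $2^{-k\kappa}h_{\varepsilon_k}(y)\leq1/2$. The corresponding chain satisfies
\[
\sum_i|x_i-x_{i-1}|^\kappa\leq h_{\varepsilon_k}(y)\,\varepsilon_k^\kappa\leq r^\kappa/2,
\]
and it has at most $2^{\kappa\lceil2C_1\rceil}$ steps. Thus $\partial\Omega$ is $\kappa$-chainable.
\end{proof}

In the final assertion of Theorem~\ref{thm:geometry}, (i) trivially implies~(ii). Parts (b) and~(c) show that (ii) implies~(iii), and parts (a) and~(b) show that (iii) implies~(i).

\section{Lipschitz domains and other examples}\label{sec:lip}

Call $\partial\Omega$ \emph{quasiconvex} if any two of its points $y$, $z$ are joined by a curve in $\partial\Omega$ of length at most $C|y-z|$. Dividing this curve into $N$ arcs of equal length gives a chain with $\sum_i|x_i-x_{i-1}|^\kappa\leq C^\kappa N^{1-\kappa}|y-z|^\kappa$. Hence a quasiconvex boundary is $\kappa$-chainable for every $\kappa>1$.

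\begin{lem}\label{lem:lip}
Let $\Omega$ be a Lipschitz domain with connected boundary. Then $\partial\Omega$ is quasiconvex, and $D_\tau(y,z)\leq C_\tau|y-z|$ for all $\tau>0$ and $y,z\in\partial\Omega$. The constants depend only on $\tau$ and the Lipschitz character.
\end{lem}

\begin{proof}
Suppose first that $\Omega$ lies above a graph, or that $y$ and $z$ both lie in one of the balls $B(x_j,3r_j/2)$ of Definition~\ref{dfn:lipschitz}. In the corresponding coordinates, write $y=(y',\psi(y'))$ and $z=(z',\psi(z'))$. Let $x'(t)=z'+t(y'-z')$ for $0\leq t\leq1$. The path $(x'(t),\psi(x'(t)))$ lies in $\partial\Omega$ and has length at most $C|y-z|$. The path
\[
\omega(t)=\bigl(x'(t),\ \psi(x'(t))+|y-z|\min(t,1-t)\bigr)
\]
has speed at most $C|y-z|$. In the local case it stays at distance at least $r_j/2$ from the complement of the cylinder. So $\varrho(\omega(t))\approx|y-z|\min(t,1-t)$, and $I_\tau(\omega)\leq C_\tau|y-z|^\tau$.

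In the remaining case, $|y-z|\geq r_\Omega/(2c_0)$. Because $\partial\Omega$ is connected, we may pass from $z$ to $y$ in at most $n_0$ steps, each joining two boundary points in a common ball $B(x_j,r_j)$. Each step has length at most $2c_0r_\Omega\leq4c_0^2|y-z|$. Concatenating the paths constructed above completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
Let $s$ be given by~\eqref{eqn:s}. Suppose that $p\geq(d-1)/(d-1+\theta)$. By Lemma~\ref{lem:besov}, $\dot B^{p,p}_{\theta-1}(\partial\Omega)=\FF^p_s(\partial\Omega)$ and $ps<1$. Moreover,
\[
p(1+s)=1+p(1-\theta)+(d-2)(1-p)>1.
\]
By Lemma~\ref{lem:lip}, $\partial\Omega$ is $p(1+s)$-chainable and $\Omega$ is $ps$-subhyperbolic at the boundary. The trace and extension assertions follow from Theorem~\ref{thm:geometry}.

Now suppose that $p<(d-1)/(d-1+\theta)$, so that $s>1$. Choose $z\in\partial\Omega$ and boundary points $y_k\neq z$ with $y_k\to z$. After passing to a subsequence, there is an $i$ such that $|(y_k-z)_i|\geq|y_k-z|/\sqrt d$ for all~$k$. Fix $\gamma$ with $|\gamma|=m-1$. Lemmas~\ref{lem:curve} and~\ref{lem:lip} provide integrable divergence free arrays $\arr G_k$, bounded in $\LL^{p,\infty}_s(\Omega)$, with
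\[
\Lambda_{\arr G_k}(\varphi)=\frac{\partial^\gamma\varphi(y_k)-\partial^\gamma\varphi(z)}{|y_k-z|^s}.
\]
If $\varphi(x)=x^{\gamma+e_i}$ near~$z$, then for large $k$ the right-hand side has modulus at least $|y_k-z|^{1-s}/\sqrt d$, which tends to infinity.
\end{proof}

We close with three remarks. In each of them $\partial\Omega$ is $n$-Ahlfors regular, $0<\theta<1$, $n/(n+\theta)\leq p\leq1$ and $s=1-\theta+n(1/p-1)$. By Lemma~\ref{lem:besov}, properties $(\mathrm T_m)$ and $(\mathrm E_m)$ are then statements about $\dot B^{p,p}_{\theta-1}(\partial\Omega)$, and the critical chain exponent is
\begin{equation}\label{eqn:kappa}
p(1+s)=n+p(2-n-\theta).
\end{equation}

\begin{rmk}
Suppose that $\Omega$ is uniform. This means that any two points $y,z\in\Omega$ are joined by a curve of length $L\leq C|y-z|$ with $\varrho(\omega(t))\geq\min(t,L-t)/C$. By the Arzel\`a--Ascoli theorem the same is true of boundary points. So $\Omega$ is $ps$-subhyperbolic at the boundary, and $(\mathrm E_m)$ holds for every~$m$.

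This applies to two-sided chord-arc domains, for which $n=d-1$. Their boundaries support a weak $1$-Poincar\'e inequality \cite[Corollary~1.6]{TapT22}, and a complete doubling space that supports such an inequality is quasiconvex \cite[Theorem~8.3.2]{HeiKST15}. Thus the trace and extension assertions of Theorem~\ref{thm:lipschitz} hold in every two-sided chord-arc domain.
\end{rmk}

\begin{rmk}
The von Koch snowflake domain is uniform, and $n=\log4/\log3$. The measure $\mu(y,z)$ of the smaller boundary arc between $y$ and $z$ is a metric comparable to $|y-z|^n$. Dividing that arc into pieces of equal measure shows that the boundary is $\kappa$-chainable for $\kappa>n$. It is not $\kappa$-chainable for $\kappa\leq n$, because~\eqref{eqn:decay} with $a=n$ would contradict the triangle inequality for~$\mu$. By~\eqref{eqn:kappa}, property $(\mathrm T_2)$ holds in this domain if and only if $\theta<2-\log4/\log3$.
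\end{rmk}

\begin{rmk}\label{rmk:gap}
Suppose that $\theta<2-n$, as is always the case if $n=1$, and that $\Omega$ is $ps$-subhyperbolic at the boundary. Then for each fixed $m\geq2$, property $(\mathrm T_m)$ holds if and only if $\partial\Omega$ is $p(1+s)$-chainable.

Indeed, $(\mathrm T_m)$ implies that $\partial\Omega$ is $\kappa$-chainable for some~$\kappa$. The links in the list $\mathcal P_j$ from the proof of Lemma~\ref{lem:sew} have length at most $2^{-j/\kappa}|y-z|$, and so all of these lists stay in a ball $B(z,C|y-z|)$. Thus for each $0<\varepsilon<1$ this ball contains a chain in $\partial\Omega$ from $z$ to $y$ with steps at most $\varepsilon|y-z|$. In such a chain with the fewest steps, the points of even index are $\varepsilon|y-z|$-separated. By Ahlfors regularity it has at most $C\varepsilon^{-n}$ steps. So $\partial\Omega$ is $\kappa'$-chainable for every $\kappa'>n$, and $p(1+s)>n$ by~\eqref{eqn:kappa}.
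\end{rmk}

\end{document}
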